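\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\src}{\mathit{source}}
\newcommand{\snk}{\mathit{sinks}}

\begin{document}

\title{Approximating Star Strong Connectivity Below 3/2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\sc Star Strong Connectivity} ({\sc SSC}) asks for the fewest out-stars from a given collection whose union is strongly connected. Grimmer gave a $1.6$-approximation for {\sc SSC}, and a $3/2$-approximation for its bidirected case, {\sc Dual Power Assignment}. We give a deterministic $(3/2-\epsilon)$-approximation for {\sc SSC} on all digraphs, for a very small absolute constant $\epsilon>0$.

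Our main tool is a dual-based algorithm. On $n$ vertices, it finds an integer dual solution of value $\nu\geq n$ and a primal solution with at most $n-1+\lfloor\nu/2\rfloor$ stars. This lowers the upper bound on the integrality gap of {\sc SSC} from $1.6$ to $3/2$. We also show that $3/2$ is the exact worst-case ratio between integer primal and integer dual solutions.
\end{abstract}

\section{Introduction}

We study the problem of making a directed network strongly connected when one purchase may provide several links. This is the situation in a wireless network, where raising the power of one node lets it reach many others.

A \emph{star} is a nonempty set of arcs with a common tail. An instance of {\sc Star Strong Connectivity} ({\sc SSC}) consists of a strongly connected digraph $G=(V,E)$ on $n\geq2$ vertices and a collection $\C$ of stars with union $E$. The goal is a smallest $R\subseteq\C$ whose union is strongly connected on $V$. Grimmer~\cite{Grimmer} introduced {\sc SSC} as a common generalization of two NP-hard problems. Subsections~\ref{sec:edge} and~\ref{sec:power} review these problems, and Subsection~\ref{sec:results} states our results.

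\subsection{Edge-Connectivity Problems}\label{sec:edge}

When every star is a single arc, {\sc SSC} is {\sc Minimum Strongly Connected Spanning Subgraph} ({\sc MSCS}). Khuller, Raghavachari and Young~\cite{KRY} obtained a ratio of about $1.617$ by contracting long cycles. Vetta~\cite{Vetta} and Berman, DasGupta and Karpinski~\cite{BDK} proposed $3/2$-approximations based on bipartite matching. The latter also showed that the integrality gap is at least $4/3$.

Recently, Hajiaghayi and Yun~\cite{HY} reported gaps in these analyses of the ratio $3/2$ and gave a $(3/2-2^{-331})$-approximation for {\sc MSCS}. They too start from a matching of tails to heads. For {\sc SSC} the corresponding degree relaxation contains {\sc Set Cover}, so this starting point is unavailable.

For the undirected problem of finding a smallest 2-edge-connected spanning subgraph, Cheriyan, Seb\H{o} and Szigeti~\cite{CSS} and Seb\H{o} and Vygen~\cite{SV} used the lower bound $n-1+\varphi$. Here $\varphi$ is Frank's parameter~\cite{Frank}, the least number of edges whose contraction leaves a factor-critical graph. We carry this bound over to directed stars.

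\subsection{Power Assignment Problems}\label{sec:power}

In {\sc Dual Power Assignment} ({\sc DPA}), each link of a bidirected network needs either low or high power at its tail, with the same requirement in both directions. The goal is strong connectivity with the fewest high-power nodes. Contracting the low-power components turns each node into a star, and {\sc DPA} is equivalent to {\sc SSC} with $G$ bidirected~\cite{Grimmer}. General {\sc SSC} also covers networks whose high-power links are asymmetric.

The ratio for {\sc DPA} was lowered from $1.75$~\cite{Chen} to about $1.617$~\cite{Calinescu}, then to $11/7$~\cite{ACP}, and then to $3/2$ by Grimmer~\cite{Grimmer}. His algorithm repeatedly contracts a set of stars that contains two cuts of a dual solution. The construction of such a set reverses paths, so it needs a bidirected digraph. For general {\sc SSC} he obtained $1.6$, which to our knowledge has not been improved.

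\subsection{Our Results}\label{sec:results}

Our main result removes the bidirected hypothesis from Grimmer's $3/2$ theorem and lowers the ratio.

\begin{theorem}\label{thm:main}
There is an absolute constant $\epsilon>0$ such that {\sc Star Strong Connectivity} has a deterministic polynomial-time $(3/2-\epsilon)$-approximation algorithm.
\end{theorem}

The step from $1.6$ to $3/2$ is made by a dual-based algorithm, given in Section~\ref{sec:base}. Two cuts are \emph{star-disjoint} if no star has an arc leaving each of them.

\begin{theorem}\label{thm:base}
For every {\sc SSC} instance, one can find in polynomial time a family of $\nu\geq n$ pairwise star-disjoint cuts and a feasible solution $R$ with
\[ |R|\leq n-1+\lfloor \nu/2\rfloor\leq\lfloor 3\nu/2\rfloor-1. \]
\end{theorem}

\begin{corollary}\label{cor:gap}
The cut-based linear program for {\sc SSC} has integrality gap at most $3/2$.
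\end{corollary}

No better guarantee can be certified by an integer dual solution, even for {\sc DPA}.

\begin{theorem}\label{thm:tight}
For every $\nu\geq3$, there is a bidirected instance whose largest family of pairwise star-disjoint cuts has size $\nu$ and whose optimum is $\lfloor3\nu/2\rfloor-1$.
\end{theorem}

Section~\ref{sec:below} proves Theorem~\ref{thm:main}. It follows the strategy of Hajiaghayi and Yun~\cite{HY} in three respects. It reduces to instances with optimum close to $n$, it buys pieces that enclose much fractional weight before calling a $3/2$-approximation, and it looks for long cycles in a subgraph taken from a sparse extreme point. Their matching completion is replaced by Theorem~\ref{thm:base}. Their tree decomposition and path sampling are replaced by a case distinction on degrees, which also works for stars.

Our $\epsilon$ is roughly $10^{-520}$, so we do not improve their constant for {\sc MSCS}. Theorem~\ref{thm:main} compares with the integer optimum and gives no further bound on the integrality gap.

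\section{Dual-Based Methodology}

We use the linear program and the contraction framework of~\cite{Grimmer}. Perfect sets originate in~\cite{Calinescu}.

\subsection{Cut-Based Linear Programs}

For a star $F$, let $\src(F)$ be its tail and $\snk(F)$ its set of heads, and put $V(F)=\{\src(F)\}\cup\snk(F)$. A \emph{cut} is a nonempty proper subset $S$ of $V$. The star $F$ \emph{crosses} $S$ if $\src(F)\in S$ and $\snk(F)\not\subseteq S$. Let $\partial\C(S)$ be the set of stars crossing $S$. The relaxation of an instance $I$ is
\[
\LP(I)=\min\Big\{\sum_{F\in\C}x_F \;:\; \sum_{F\in\partial\C(S)}x_F\geq1\text{ for all cuts }S,\quad x\geq0\Big\}.
\]
Its integer dual solutions are the families of pairwise star-disjoint cuts. The singletons form one such family, so $n\leq\LP(I)\leq\OPT(I)$.

The constraints can be separated by minimum cut computations: represent $F$ by a new node, with an arc of capacity $x_F$ from its source and arcs of infinite capacity to its sinks. Hence an optimal extreme point can be found in polynomial time~\cite{GLS}.

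The indicator that $F$ crosses $S$ equals $[\src(F)\in S]-[V(F)\subseteq S]$, which is submodular in $S$. So the incidence vectors $\chi_S$ of the sets $\partial\C(S)$ satisfy
\begin{equation}\label{eq:submod}
\chi_S+\chi_{S'}\geq\chi_{S\cap S'}+\chi_{S\cup S'}.
\end{equation}
Suppose all four sets are cuts whose constraints $x$ satisfies, and that $S$ and $S'$ are tight. Then $S\cap S'$ and $S\cup S'$ are tight, and (\ref{eq:submod}) is an equality on the support of $x$.

\subsection{Perfect Sets}

\begin{definition}
A nonempty set $Q$ of stars with distinct sources is \emph{perfect} if all its sinks lie in its set of sources $\src(Q)$, and its arcs strongly connect $\src(Q)$.
\end{definition}

\begin{lemma}\label{lem:close}
Assign to every vertex a star with that source, so that every vertex can reach a fixed vertex $u$ along the assigned stars. Then the stars of the vertices reachable from $u$ along the assigned stars form a perfect set.

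In particular, let $\T$ be any feasible solution. A single star, or a choice of one star for each arc of a directed cycle, extends to a perfect set by adding only stars of $\T$.
\end{lemma}
\begin{proof}
No assigned arc leaves the set reachable from $u$, so the paths back to $u$ stay inside this set. For the second statement, let $u$ be one of the given sources. Assign to each remaining vertex the star of $\T$ that begins a shortest path in $\T$ to the given sources.
\end{proof}

To \emph{contract} a vertex set, we identify its vertices and delete loops and empty stars. Surviving stars keep their identities. A \emph{supervertex} is a vertex representing at least two original vertices.

To \emph{buy} a perfect set $Q$, we add it to the solution and contract $\src(Q)$. This costs $|Q|$ stars, all of which disappear from the instance, and it removes $|Q|-1$ vertices. The bought stars strongly connect each supervertex. Therefore, if $k$ purchases reduce the instance to one vertex, they form a feasible solution of size
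\begin{equation}\label{eq:cost}
n-1+k.
\end{equation}

\section{A 1.5-Approximation for {\sc SSC}}\label{sec:base}

We compute the entire dual solution at the start. We then measure progress by a potential defined on an undirected graph.

\subsection{Definitions}

\begin{definition}
The \emph{shadow} $H$ of an instance is the undirected graph on $V$ in which two vertices are adjacent if they lie in a common set $V(F)$.
\end{definition}

The shadow is connected, and taking shadows commutes with contraction. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. This includes the one-vertex graph.

\begin{definition}
A \emph{certificate} is a set $Z$ of edges of $H$ such that $H/Z$ is factor-critical. Its \emph{potential} is $|V(H)|-1+|Z|$. Three distinct vertices of a factor-critical graph form a \emph{removable triple} if deleting them leaves a graph with a perfect matching.
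\end{definition}

We use two classical facts~\cite{LP}.
\begin{itemize}
\item (Gallai--Edmonds.) In a graph with no perfect matching, one can find in polynomial time a vertex set $A$ whose deletion leaves more than $|A|$ factor-critical components.
\item (Tutte.) Consider the skew-symmetric matrix with an independent indeterminate for each edge of a graph and zeros elsewhere. Its determinant is a nonzero polynomial if and only if the graph has a perfect matching.
\end{itemize}

\subsection{The 1.5-Approximation Algorithm}

Algorithm~\ref{alg:base} rests on three lemmas. The first bounds the initial potential by a dual solution. The second identifies contractions that lower the potential by two. The third shows that a perfect set can always make such a contraction.

\begin{algorithm}[ht]
\caption{Dual-Based Approximation for {\sc SSC}}\label{alg:base}
\begin{algorithmic}[1]
\STATE Compute a certificate $Z$ by Lemma~\ref{lem:dual}
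\WHILE{$|V|>1$}
\IF{$Z\neq\emptyset$}
\STATE Take a star $F$ with both ends of an edge of $Z$ in $V(F)$
\STATE Extend $\{F\}$ to a perfect set $Q$ by Lemma~\ref{lem:close}
\ELSE
\STATE Find a perfect set $Q$ by Lemma~\ref{lem:triple}
\ENDIF
\STATE Buy $Q$ and update $Z$ by Lemma~\ref{lem:potential}
\ENDWHILE
\end{algorithmic}
\end{algorithm}

The recursion in the next proof is modeled on Frank's~\cite{Frank}.

\begin{lemma}\label{lem:dual}
One can find in polynomial time a certificate $Z$ that is a forest, together with at least $n-1+|Z|$ pairwise star-disjoint cuts.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. If $H$ is factor-critical, take $Z=\emptyset$ and the singleton cuts.

Otherwise some $H-r$ has no perfect matching. Let $A$ be its Gallai--Edmonds set. The factor-critical components of $H-r-A$ number at least $|A|+1$, and all their neighbors lie in $A\cup\{r\}$. So there is an inclusion-minimal nonempty family $\K$ of these components whose neighbor set $Y$ satisfies $|Y|\leq|\K|$.

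Such a family can be found by discarding components one at a time. Indeed, by Hall's theorem, a family contains a nonempty subfamily with this property exactly when, after duplicating some member, it cannot be matched into its neighbors.

We have $|Y|=|\K|$, by connectivity if $|\K|=1$ and by minimality otherwise. Let $W=Y\cup\bigcup\K$. Every nonempty proper subfamily of $\K$ has more neighbors than members. So for all $K\in\K$ and $y\in Y$, Hall's theorem matches $\K-K$ onto $Y-y$. As the components are factor-critical,
\begin{equation}\label{eq:match}
H[W]-y-v\text{ has a perfect matching for all }y\in Y,\ v\in W\setminus Y.
\end{equation}

Take an edge $e=y_0v_0$ with $y_0\in Y$ and $v_0\in W\setminus Y$. Then $H[W]/e$ is factor-critical. To delete the merged vertex, another $y\in Y$, or another $v\in W\setminus Y$, apply (\ref{eq:match}) to $(y_0,v_0)$, $(y,v_0)$ or $(y_0,v)$, respectively.

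Apply induction to the instance with $W$ contracted. This gives a forest $Z'$ and at least $n-|W|+|Z'|$ cuts. Lift these to the original instance and put $Z=Z'\cup\{e\}$. Since $Z'$ is a forest of $H/W$, it joins no two vertices of $W$, and $Z$ is a forest.

In $H/Z$, the image $W'$ of $W$ induces a factor-critical graph, and contracting $W'$ gives a factor-critical graph. It follows that $H/Z$ is factor-critical. To omit a vertex of $W'$, match $W'$ and its complement separately. To omit any other vertex, lift a matching from the contracted graph. It covers one vertex of $W'$, and the rest of $W'$ can be matched internally.

Finally, add the cuts $\{v\}$ for $v\in W\setminus Y$ and $V\setminus K$ for $K\in\K$. There are $|W|$ of them. A star crossing $\{v\}$ has source $v$. A star crossing $V\setminus K$ has its source in $Y$ and a sink in $K$. In both cases the clique $V(F)$ meets a component $K$, so it lies in $K\cup Y$. Hence $F$ crosses only one new cut. It crosses no lifted cut, since $V(F)\subseteq W$. In total we have at least $n+|Z'|=n-1+|Z|$ pairwise star-disjoint cuts.
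\end{proof}

\begin{lemma}\label{lem:potential}
When any vertex set $X$ is contracted, a certificate $Z$ can be updated in polynomial time without increasing its potential. The potential can be lowered by two if $X$ contains both ends of an edge of $Z$, or if $Z=\emptyset$ and $X$ contains a removable triple.
\end{lemma}
\begin{proof}
We first show that identifying a removable triple preserves factor-criticality. Let $M$ match all vertices outside the triple. It serves when the merged vertex is deleted. For any other vertex $v$, let $M_v$ be a matching that misses only $v$. The path of $M\triangle M_v$ starting at $v$ ends in the triple and meets it nowhere else. Switching $M$ along this path uncovers $v$ and covers exactly one vertex of the triple, as required.

Now suppose two arbitrary vertices of $H$ are identified. If their images $a,b$ in $H/Z$ coincide, keep $Z$. Otherwise, let $c$ be the partner of $b$ in a perfect matching of $(H/Z)-a$. The triple $\{a,b,c\}$ is removable, so adding to $Z$ an edge that represents $bc$ gives a certificate. We lose one vertex and gain at most one edge. Repeating this proves the first statement.

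For the second, begin by identifying the ends of the given edge, which then leaves $Z$, or by identifying the given triple. Either step lowers the potential by two. Then contract the rest of $X$.
\end{proof}

The next lemma connects matchings in the shadow to the directions of the arcs. A related description of factor-critical graphs by symplectic forms, in characteristic two, is due to Szegedy and Szegedy~\cite{SS}.

\begin{lemma}\label{lem:triple}
If $H$ is factor-critical and $n>1$, one can find in polynomial time a perfect set $Q$ such that $\src(Q)$ contains a removable triple.
\end{lemma}
\begin{proof}
Fix a vertex $r$. For each $v$, choose directed paths $P_v$ from $r$ to $v$ and $P'_v$ from $v$ to $r$. Consider the closed walks $P_vP'_v$ for $v\in V$ and $P_u\,(uv)\,P'_v$ for $uv\in E$, and decompose each into directed cycles. Call the vertex sets of these cycles, and the sets $V(F)$ for $F\in\C$, \emph{candidates}.

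There are polynomially many candidates, and each lies in the source set of a perfect set by Lemma~\ref{lem:close}. Triples can be tested by a matching algorithm. So it suffices to prove that some candidate contains a removable triple.

By Tutte's theorem, there is a real skew-symmetric matrix $\Omega_0$, supported on the edges of $H$, whose principal submatrices of order $n-1$ are all nonsingular. Since $n$ is odd, $\Omega_0p=0$ for some $p\neq0$. No entry $p_v$ is zero, as otherwise the submatrix omitting $v$ would be singular. Put $\Omega=\mathrm{diag}(p)\,\Omega_0\,\mathrm{diag}(p)$. This matrix has the same properties as $\Omega_0$, and its row and column sums are zero.

Let $B$ be the inverse of the submatrix of $\Omega$ omitting $r$, padded with a zero row and column at $r$. Then $B$ is skew-symmetric, and
\begin{equation}\label{eq:trace}
B\Omega z=z-z_r\mathbf{1}\quad\text{for all }z\in\mathbb{R}^V,\qquad\text{so}\quad\mathrm{tr}(B\Omega)=n-1.
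\end{equation}

We claim that every triple $\{a,b,c\}$ that is not removable satisfies
\begin{equation}\label{eq:cocycle}
B_{ab}+B_{bc}+B_{ca}=0.
\end{equation}
The submatrix of $\Omega$ omitting the triple is singular. So there is $z\neq0$ that vanishes on the triple and for which $f=\Omega z$ vanishes outside it. By (\ref{eq:trace}), $Bf$ is nonzero and is constant on the triple. Thus $f\neq0$, say $f_c\neq0$. The column sums of $\Omega$ give $f_a+f_b+f_c=0$. Hence
\[ 0=(Bf)_a-(Bf)_b=-f_c\,(B_{ab}+B_{bc}+B_{ca}), \]
which proves the claim.

Suppose no candidate contains a removable triple. By (\ref{eq:cocycle}) and skew-symmetry, $B_{ab}+B_{bc}=B_{ac}$ whenever $a,b,c$ lie in one candidate. So $B$ sums to zero along each of our cycles, and hence along each of our closed walks.

Let $\pi_v$ be the sum of $B$ along $P_v$. Comparing the walks $P_u\,(uv)\,P'_v$ and $P_vP'_v$ gives $B_{uv}=\pi_v-\pi_u$ for every arc $uv$. For two sinks $a,b$ of a star with source $u$, we get $B_{ab}=B_{au}+B_{ub}=\pi_b-\pi_a$. So this formula holds on every edge of $H$, and
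\[ \mathrm{tr}(B\Omega)=\sum_{u,v}(\pi_v-\pi_u)\,\Omega_{vu}=0, \]
because the row and column sums of $\Omega$ vanish. This contradicts (\ref{eq:trace}).
\end{proof}

\subsection{Analysis of 1.5-Approximation Ratio}

Let $\nu$ be the size of the larger of two dual solutions, the singleton cuts and the family of Lemma~\ref{lem:dual}. The potential starts at no more than $\nu$, is never negative, and falls by at least two in each iteration. So Algorithm~\ref{alg:base} buys at most $\lfloor\nu/2\rfloor$ perfect sets. By (\ref{eq:cost}), this proves Theorem~\ref{thm:base}. Corollary~\ref{cor:gap} follows from $\nu\leq\LP(I)$. Theorem~\ref{thm:tight} is proved in Appendix~\ref{app:tight}.

The same argument applies after other purchases have been made, which gives the following.

\begin{corollary}\label{cor:finish}
Suppose that buying $j$ perfect sets turns an $n$-vertex instance into $I'$. Then finishing with Algorithm~\ref{alg:base} gives a solution of size at most $n-1+j+\LP(I')/2$.
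\end{corollary}

\section{A $(1.5-\epsilon)$-Approximation for {\sc SSC}}\label{sec:below}

By Corollary~\ref{cor:finish}, we gain whenever $j$ purchases lower the value of the linear program by more than $2j$. In this section $n$ is always the original number of vertices, and $\OPT$ is the original optimum.

\subsection{Definitions}

Fix an optimal extreme point $x^0$ of the linear program. It has at most $4n$ nonzero entries (Appendix~\ref{app:sparse}). For $0<\lambda\leq1$, put $\tau(\lambda)=(\lambda/6)^4/4$.

\begin{definition}
Given $\lambda$, a star $F$ is \emph{heavy} if $x^0_F\geq\tau(\lambda)$, and \emph{light} otherwise. A \emph{$\lambda$-skeleton} is a feasible solution consisting of all heavy stars and at most $\lambda n$ light stars.
\end{definition}

We will complete our perfect sets with stars of a skeleton. If the completions are large, they then remove much of the weight of $x^0$.

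\begin{lemma}\label{lem:skeleton}
A $\lambda$-skeleton can be found in polynomial time.
\end{lemma}
\begin{proof}
We use Fulkerson's theorem~\cite{Fulkerson}. For arc costs in $\{0,1\}$, the minimum cost of a spanning out-arborescence rooted at $r$ equals the maximum size of a laminar family of nonempty subsets of $V-r$ such that no arc enters more members than its cost.

Fix $r$ and put $\gamma=\lambda/6$. The light stars have total weight at most $4n\tau(\lambda)=\gamma^4n$. Choose all heavy stars, and then add light stars in four steps.

\emph{Step 1.} Consider the strong components of the chosen digraph that avoid $r$ and are entered by no chosen arc. Call them source components. Each is entered by light stars of total weight at least one. While there are more than $\gamma n$ source components, some light star therefore enters at least $\gamma^{-3}$ of them, and we choose it. The sets that are ever strong components form a laminar family of at most $2n$ sets, and each is entered as a source component at most once. So this step adds at most $2\gamma^3n$ stars.

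\emph{Step 2.} Call an arc \emph{popular} if the light stars containing it have total weight at least $\gamma^2$. Give cost zero to chosen arcs and popular arcs, and cost one to the rest. Compute a cheapest out-arborescence, and let $\mathcal{L}$ be a corresponding laminar family. We show that $|\mathcal{L}|\leq3\gamma n$.

Every member contains a source component, so the inclusion forest of $\mathcal{L}$ has at most $\gamma n$ leaves. Hence at most $2\gamma n$ members are roots or have a sibling.

Every other member $S$ is the only child of its parent $P$. Write $S^\circ$ and $P^\circ$ for these sets with their children removed. No arc enters two members, so every arc entering $S$ runs from $P^\circ$ to $S^\circ$. These arcs are neither chosen nor popular, yet the stars entering $S$ have weight at least one. Thus $|P^\circ||S^\circ|\geq\gamma^{-2}$, and $|P^\circ|+|S^\circ|\geq2/\gamma$. Each vertex is counted in at most two such sums, so there are at most $\gamma n$ only children.

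We choose one star for each of the at most $3\gamma n$ arcs of cost one in the arborescence.

\emph{Step 3.} The arborescence arcs that are still missing are popular. While more than $\gamma n$ are missing, some light star contains at least $\gamma^2\cdot\gamma n/(\gamma^4n)=1/\gamma$ of them, and we choose it. We then choose one star for each remaining arc. This adds at most $2\gamma n$ stars, and now $r$ reaches every vertex.

\emph{Step 4.} Give cost zero to arcs of heavy stars and cost one to the rest, and compute a cheapest in-arborescence toward $r$. Apply Fulkerson's theorem to the reversed digraph. The resulting cuts are star-disjoint: two members crossed by one star would be nested, and an arc of that star leaving the larger would leave both. Only light stars cross these cuts, so there are at most $\gamma^4n$ of them. We choose one star for each arc of cost one in the in-arborescence.

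The result is feasible, and it has at most $(2\gamma^3+5\gamma+\gamma^4)n\leq\lambda n$ light stars.
\end{proof}

We now fix the constants, each in terms of the earlier ones:
\[
\eta=\frac{\tau(1/100)}{20000},\qquad d=\frac1{\eta^2},\qquad\theta=\frac{\eta}{12d},\qquad s=\frac{256}{\theta\eta},
\]
\[
\lambda=\frac{\eta}{128s},\qquad L=\frac{8}{\tau(\lambda)},\qquad\kappa=\frac{64sL}{\eta},\qquad\delta=\frac{\lambda}{8\kappa}.
\]
Note that $s$ is an integer, $\kappa\geq\max\{L,2s+1\}$, and $\delta\leq\min\{\lambda,\eta,1/(4s)\}$.

In the next two subsections we assume that
\begin{equation}\label{eq:near}
n\geq2s\qquad\text{and}\qquad\OPT\leq(1+\delta)n.
\end{equation}
Fix a root $r$. For the analysis only, fix an optimal solution $R^*$ and a spanning out-arborescence $\Gamma$ of its arcs, rooted at $r$. Degrees are always taken in the original digraph $G$.

\begin{definition}
An arc $vu$ of $G$ is \emph{sparse} if $v$ has out-degree at most $d$ or $u$ has in-degree at most $d$. A vertex $v$ is \emph{rigid} if it is a leaf of $\Gamma$, or if it has exactly one child $u$ in $\Gamma$ and $vu$ is sparse.
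\end{definition}

\subsection{Instances with Few Rigid Vertices}

Here almost all degrees are large. We merge a small dominating set into one vertex, after which every directed path closes into a cycle.

\begin{lemma}\label{lem:few}
There is a polynomial-time algorithm that returns at most $(3/2-\delta/2)n$ stars whenever (\ref{eq:near}) holds and fewer than $\eta n$ vertices are rigid.
\end{lemma}
\begin{proof}
The tree $\Gamma$ has fewer than $\eta n$ leaves, and hence fewer than $\eta n$ vertices with several children. So at least $(1-2\eta)n$ vertices have exactly one child, joined to them by an arc that is not sparse. These arcs form a system $\mathcal{P}$ of vertex-disjoint directed paths. Their tails have out-degree above $d$, and their heads have in-degree above $d$.

We build a set $D$ such that every vertex outside $D$ has both an in-neighbor and an out-neighbor in $D$. Start with the at most $4\eta n$ vertices whose in-degree or out-degree is at most $d$. The other vertices have at most $2n$ in- and out-neighborhoods in total, each larger than $d$. While more than $\eta n$ of these sets miss $D$, add a vertex lying in at least $\eta d$ of the missed sets. This adds at most $2n/(\eta d)=2\eta n$ vertices. Finally, add the owners of the sets still missed. Then $|D|\leq7\eta n$.

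Since $D$ dominates the connected underlying graph of $G$, we can connect $D$ by repeatedly adding paths of length at most three. This gives a tree containing $D$ with at most $21\eta n$ edges.

Let $\T$ be a $(1/100)$-skeleton. For each tree edge whose ends are not yet merged, take a star containing a corresponding arc, extend it to a perfect set using $\T$, and buy that set. Let $R$ be the stars bought in these $j\leq21\eta n$ purchases. At most $j$ of them lie outside $\T$. All contracted vertices end up in one set $U\supseteq D$, and $|U|\leq|R|+1$.

\begin{description}
\item[Case 1: $|R|\geq n/50$.] At least $n/50-n/100-j\geq n/200$ stars of $R$ are heavy. They disappear from the contracted instance $I'$, and the rest of $x^0$ is feasible for $I'$. Hence
\[ \LP(I')\leq\OPT-\tau(1/100)\,n/200\leq(1+\delta-100\eta)n. \]
Corollary~\ref{cor:finish} gives at most $(3/2+\delta/2-29\eta)n$ stars.

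\item[Case 2: $|R|<n/50$.] At least $(1-2\eta)n-2|U|\geq0.95n$ arcs of $\mathcal{P}$ avoid $U$. Maximum asymmetric TSP with nonnegative weights has a deterministic $2/3$-approximation~\cite{KLSS}. Apply it on $V\setminus U$, with weight one on arcs of $G$ and zero on all other pairs.

Delete from the tour its arcs of weight zero, or any one arc if there are none. What remains is a partition of $V\setminus U$ into directed paths with at least $0.63n$ arcs in total. So there are at most $0.37n$ paths. Each has an arc from $U$ to its first vertex and an arc from its last vertex to $U$. Choose a star for each of these arcs and each path arc. Together with $R$, this is feasible and has at most $n-1+j+0.37n\leq1.38n$ stars.
\end{description}
Both bounds are at most $(3/2-\delta/2)n$.
\end{proof}

\subsection{Instances with Many Rigid Vertices}

Here we find a fractional solution that gives constant weight to many of the choices made by $\Gamma$. Small pieces of $\Gamma$ then enclose enough weight to pay for a purchase.

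We refine the linear program to record which sinks of a star are used for reachability from $r$. There is a variable $x_{F,A}\geq0$ for each star $F$ and each set $A$ that is empty, a single sink of $F$, or all of $\snk(F)$. The constraints are
\begin{equation}\label{eq:split}
\begin{aligned}
\sum_{F,A:\ \src(F)\in S,\ A\not\subseteq S}x_{F,A}&\geq1&&\text{for all cuts }S\ni r,\\
\sum_{F,A:\ F\in\partial\C(S)}x_{F,A}&\geq1&&\text{for all cuts }S\not\ni r,\\
\sum_{F,A}x_{F,A}&\leq(1+\delta)n.
\end{aligned}
\end{equation}
We regard $x^0$ as a solution of (\ref{eq:split}) by taking $A=\snk(F)$.

A \emph{type} is a pair $(v,\emptyset)$ with $v\in V$, or a pair $(v,\{u\})$ with $vu$ sparse. There are at most $3dn$ types. The weight $m_t(x)$ of a type $t=(v,A)$ is the sum of the variables $x_{F,A}$ with $\src(F)=v$. Each rigid vertex, together with its set of children, is a type, and we call these types \emph{rigid}.

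Let $x^1$ maximize $\sum_t\min\{m_t(x),\theta\}$ subject to (\ref{eq:split}). This is a linear program whose constraints are again separated by minimum cuts. Put $x=(x^0+x^1)/2$, and call a rigid type \emph{good} if $m_t(x)\geq\theta/4$.

\begin{lemma}\label{lem:good}
If at least $\eta n$ vertices are rigid, then at least $\eta n/2$ types are good.
\end{lemma}
\begin{proof}
Define $x^*$ by setting one variable $x^*_{F,A}$ to one for each $F\in R^*$. Take $A=\emptyset$ if $\src(F)$ is a leaf of $\Gamma$. Take $A=\{u\}$ if $u$ is the only child of $\src(F)$ and is a sink of $F$. Otherwise take $A=\snk(F)$. Then $x^*$ satisfies (\ref{eq:split}) and gives every rigid type weight at least one.

Suppose $b$ rigid types have $m_t(x^1)<\theta/2$. Passing from $x^1$ to $(1-\theta)x^1+\theta x^*$ raises each of their objective terms by at least $\theta/2$. It lowers no term by more than $\theta^2$. By optimality, $b\theta/2\leq3dn\theta^2$, so $b\leq\eta n/2$. All other rigid types are good.
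\end{proof}

We keep $x$ fixed while buying perfect sets. A variable $x_{F,A}$ is \emph{absorbed} once $\{\src(F)\}\cup A$ lies within one supervertex. Let $\mu$ be the total absorbed weight, and let $U$ be the set of original vertices that lie in supervertices.

\begin{lemma}\label{lem:absorb}
After $j$ purchases, the contracted instance $I'$ has $\LP(I')\leq(1+\delta)n-\mu+j$.
\end{lemma}
\begin{proof}
Let $y_F$ be the sum of the unabsorbed variables of $F$. By (\ref{eq:split}), $y$ satisfies the constraints of all cuts of $I'$ that contain the root. The vector with entries $\sum_Ax_{F,A}$ satisfies the constraints of all cuts that avoid the root. Let $z\geq0$ be a coordinatewise minimal vector below it that still does so.

We claim that $z$ has total weight at most one on the stars with a given source $v$. By minimality, each such star with positive weight crosses a tight cut that contains $v$ and avoids the root. By (\ref{eq:submod}), the intersection of all these cuts is tight. All those stars cross the intersection, which proves the claim.

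The coordinatewise maximum of $y$ and $z$ is feasible for $I'$. We have $z_F\leq y_F$ unless the source of $F$ is a supervertex, and there are at most $j$ supervertices. So this maximum has value at most $\sum_Fy_F+j$.
\end{proof}

Let $\T$ be a $\lambda$-skeleton. From now on, heavy and light refer to this $\lambda$.

\begin{definition}
A perfect set is \emph{profitable} if at most $2\kappa$ of its stars lie outside $\T$ and buying it increases $\mu$ by at least $4$.
\end{definition}

We search for a profitable set in two lists, both built in the current contracted instance.
\begin{description}
\item[List 1.] From the arcs of $\T$, choose a strongly connected spanning set $E_0$ of at most $2n$ arcs. For each $e\in E_0$, choose a directed cycle $C_e\subseteq E_0$ through $e$. Turn it into a perfect set by Lemma~\ref{lem:close}, using only stars of $\T$.

\item[List 2.] Try every vertex $u$, every set $X\not\ni u$ of at most $2s$ vertices, and every choice of one star at each vertex of $X\cup\{u\}$. Of the arcs with tail in $X$, keep only those of the chosen stars. Give cost zero to arcs that have tail in $X$ or lie in a star of $\T$, and cost one to all other arcs.

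Compute a cheapest spanning in-arborescence toward $u$, if one exists. Assign to each vertex outside $X\cup\{u\}$ a star containing its arc, from $\T$ when possible. Take the perfect set given by Lemma~\ref{lem:close}.
\end{description}
Both lists have polynomial size, since $s$ is a constant.

\begin{algorithm}[ht]
\caption{Approximation for Instances with Many Rigid Vertices}\label{alg:many}
\begin{algorithmic}[1]
\STATE Compute $x$ and a $\lambda$-skeleton $\T$
\WHILE{$|U|<2\lambda n$ and List 1 or List 2 contains a profitable set}
\STATE Buy such a set
\ENDWHILE
\STATE Finish with Algorithm~\ref{alg:base}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:profit}
Suppose (\ref{eq:near}) holds and at least $\eta n$ vertices are rigid. If $|U|<2\lambda n$, then one of the lists contains a profitable set.
\end{lemma}
\begin{proof}
Call an original vertex \emph{dirty} if it lies in $U$, is the source of a light star of $\T$, or is the source of several stars of $R^*$. Call it \emph{clean} otherwise. Every vertex is the source of some star of $R^*$, so at most $2\lambda n+\lambda n+\delta n\leq4\lambda n$ vertices are dirty.

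Buying a heavy star $F$ absorbs $x_{F,\snk(F)}\geq\tau(\lambda)/2=4/L$. So if some $C_e$ has at least $L$ clean vertices, its perfect set is profitable. Assume from now on that every $C_e$ has fewer than $L$ clean vertices.

\emph{Splitting $\Gamma$ into pieces.} At each vertex with several stars in $R^*$, group the outgoing arcs of $\Gamma$ by a star of $R^*$ containing them. Detach each group and root it at its own copy of the vertex. This leaves at most $2\delta n+1$ trees. In each tree, the arcs leaving any one node lie in a single star of $R^*$.

Partition the arcs of each tree into connected parts of size at most $2s$, all but at most one of size at least $s$. To do so, repeatedly take a lowest node with at least $s$ arcs below it, and remove whole branches at this node until at least $s$ arcs have been collected.

A \emph{piece} is the set of heads of one part, and its \emph{top} is the root of that part. The pieces partition $V-r$, and there are at most $n/s+2\delta n+1\leq2n/s$ of them. Assign a good type $(v,\emptyset)$ to the piece containing $v$, and a good type $(v,\{w\})$ to the piece containing $w$. A piece receives at most $4s$ types.

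\emph{Choosing a piece.} We discard three kinds of pieces.
\begin{enumerate}
\item Pieces with fewer than $16/\theta$ good types. Together they hold at most $32n/(\theta s)=\eta n/8$ good types.
\item Pieces with a dirty vertex. They hold at most $16s\lambda n=\eta n/8$ good types.
\item Pieces of clean vertices that meet $C_e$ for more than $\kappa$ arcs $e\in E_0$. There are at most $2nL/\kappa$ such pieces, and they hold at most $8snL/\kappa=\eta n/8$ good types.
\end{enumerate}
By Lemma~\ref{lem:good}, some piece $X$ remains. Let $u$ be the current vertex containing its top. As $X$ is clean, $u\notin X$.

At $u$, choose the star of $R^*$ containing the arcs of the part that leave the top. At each vertex of $X$, choose its unique star in $R^*$. We show that this entry of List 2 is profitable.

\emph{Closing the piece.} No arc of $R^*$ is deleted by this choice, so every vertex can still reach $u$.

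The digraph formed by $E_0$ with $X$ removed has at most $\kappa$ strong components. Indeed, each component is left by some arc $e\in E_0$. The cycle $C_e$ must meet $X$, since otherwise both ends of $e$ would lie in the same component. At most $\kappa$ arcs $e$ have this property.

Shrink these components, take an in-arborescence toward the component of $u$, and complete it inside each component with arcs of $E_0$. It has at most one arc of cost one per component. So the cheapest in-arborescence costs at most $\kappa$, and the resulting perfect set has at most $\kappa+2s+1\leq2\kappa$ stars outside $\T$.

The chosen stars lead from $u$ to all of $X$. Hence the purchase merges $X$ with its top and absorbs the variables of all good types assigned to $X$. None of these was absorbed before, because $X\cap U=\emptyset$. Thus $\mu$ increases by at least $(16/\theta)(\theta/4)=4$.
\end{proof}

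\subsection{Analysis of $(1.5-\epsilon)$-Approximation Ratio}

\begin{lemma}\label{lem:many}
If (\ref{eq:near}) holds and at least $\eta n$ vertices are rigid, then Algorithm~\ref{alg:many} returns at most $(3/2-\delta/2)n$ stars.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:profit}, the loop ends with $|U|\geq2\lambda n$. Suppose it has bought $j$ sets, containing $h$ heavy stars. Then $j\leq\mu/4$ and $h\leq L\mu/4$. Every vertex of $U$ is the source of a bought star, so
\[ 2\lambda n\leq|U|\leq h+\lambda n+2\kappa j\leq\lambda n+\kappa\mu. \]
Hence $\mu\geq\lambda n/\kappa=8\delta n$. By Corollary~\ref{cor:finish} and Lemma~\ref{lem:absorb}, the output has size at most
\[ n+j+\frac{(1+\delta)n-\mu+j}{2}\leq\frac{(3+\delta)n}{2}-\frac{\mu}{8}\leq\Big(\frac32-\frac\delta2\Big)n.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\epsilon=\delta/2$. If $n<2s$, we solve the instance exactly by trying all sets of at most $2n$ stars. Otherwise we run Algorithm~\ref{alg:base}, the algorithm of Lemma~\ref{lem:few}, and, if (\ref{eq:split}) is feasible, Algorithm~\ref{alg:many}. Each takes polynomial time and returns a feasible solution. We output the smallest.

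If $\OPT>(1+\delta)n$, Algorithm~\ref{alg:base} returns at most
\[ n+\frac{\OPT}{2}\leq\Big(\frac32-\frac{\delta}{1+\delta}\Big)\OPT\leq\Big(\frac32-\epsilon\Big)\OPT \]
stars. Otherwise (\ref{eq:near}) holds, and Lemma~\ref{lem:few} or Lemma~\ref{lem:many} gives at most $(3/2-\epsilon)n\leq(3/2-\epsilon)\OPT$ stars.
\end{proof}

\section{Conclusion}

{\sc Star Strong Connectivity} can be approximated below $3/2$ on arbitrary digraphs, and the ratio that integer dual solutions can certify is exactly $3/2$. Both results rest on an undirected matching potential that some directed contraction always lowers.

Two questions remain open. Our improvement below $3/2$ is tiny and needs a polynomial of very large degree, and we could not reach a ratio such as $4/3$, even for {\sc DPA}. Also, the integrality gap of {\sc SSC} is known only to lie between $4/3$ and $3/2$. By Theorem~\ref{thm:tight}, integer dual solutions cannot lower this upper bound.

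\appendix

\section{Sparsity of Extreme Points}\label{app:sparse}

We check that the standard uncrossing argument for digraphs~\cite{MT} applies to stars. Restrict all vectors $\chi_S$ to the support of the extreme point $x^0$. The size of the support equals the rank of the vectors of the tight cuts.

Fix $r$, and let $\mathcal{L}$ be a maximal laminar family of tight cuts avoiding $r$. Say that two sets \emph{overlap} if they intersect and neither contains the other. Suppose some tight cut $S$ avoiding $r$ has $\chi_S$ outside the span of $\{\chi_{S'}:S'\in\mathcal{L}\}$, and choose $S$ to overlap as few members of $\mathcal{L}$ as possible. By maximality, it overlaps some $S'\in\mathcal{L}$.

The cuts $S\cap S'$ and $S\cup S'$ are tight. Neither overlaps $S'$, and by laminarity every member of $\mathcal{L}$ that overlaps one of them also overlaps $S$. So their vectors lie in the span. Equality in (\ref{eq:submod}) then puts $\chi_S$ in the span, a contradiction.

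The same argument applies to the tight cuts containing $r$, with laminarity required of their complements. Each of the two laminar families has at most $2n$ members, so the support has size at most $4n$.

\section{Tightness of the Primal-Dual Bound}\label{app:tight}

We prove Theorem~\ref{thm:tight}. Take a center $c$ and $m=\nu-1\geq2$ leaves. The stars are $\{vc\}$ for each leaf $v$, and $\{cv,cw\}$ for each pair of distinct leaves $v,w$. The digraph is bidirected.

A set of stars is feasible exactly when it contains all $m$ leaf stars and its stars at $c$ cover the leaves. So the optimum is $m+\lceil m/2\rceil=\lfloor3\nu/2\rfloor-1$.

Every cut avoiding $c$ is crossed by a leaf star, so a star-disjoint family has at most $m$ such cuts. Given two cuts containing $c$, choose a leaf outside each. Some star at $c$ reaches the chosen leaves, and it crosses both cuts. So a star-disjoint family has at most $m+1=\nu$ cuts, and the singletons attain this number.

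\end{document}
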